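\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}

\DeclareMathOperator{\len}{len}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dt}{\,\mathrm{d}t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Analysis of Busy-Time Scheduling on Heterogeneous Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits busy-time scheduling on heterogeneous machines. Jobs with given sizes and execution intervals are packed onto machines of several types, and a machine is paid for, at the rate of its type, whenever it holds an active job. Liu and Tang proved that, for arbitrary capacities and cost rates, the problem has an $O(1)$-approximation algorithm offline and an $O(\mu)$-competitive algorithm online, where $\mu$ is the ratio of the longest job length to the shortest. We give a short, self-contained proof of both results. One greedy rule selects a machine type for each job, and First Fit selects the machine. This algorithm is a $44$-approximation when the jobs are taken longest first, and it is $(12\mu+20)$-competitive when they are taken in order of release. The same two lemmas prove both bounds.
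\end{abstract}

\section{Introduction}

In this paper, we give a short proof of the theorem of Liu and Tang \cite{LT21} on busy-time scheduling with heterogeneous machines. Every job has a size and must stay on one machine throughout a prescribed time interval. Machines come in types, each with its own capacity and cost rate, and a machine costs nothing while it is idle. We seek the cheapest schedule that respects the capacities. The model describes a cloud customer who rents servers from a catalogue and is billed for the time they run.

The case of a single machine type has a long history. It is NP-hard even when all sizes are equal \cite{WZ03}. For equal sizes, Flammini {\em et al.} \cite{Flammini10} showed that First Fit in order of non-increasing length is a $4$-approximation. For arbitrary sizes, Khandekar {\em et al.} \cite{Khandekar15} obtained the ratio $5$, and Ren and Tang \cite{RT16} obtained $4$ with their dual coloring algorithm. In the online setting with unknown job lengths, no deterministic algorithm has a competitive ratio below the max/min length ratio $\mu$ \cite{LTC14,LTC16,KL15}, and First Fit is $(\mu+3)$-competitive \cite{RTLC17}.

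With several types, the algorithm must also decide when an expensive machine is worth its price. Ren and Tang \cite{RT20} obtained the ratios $O(1)$ offline and $O(\mu)$ online when the cost per unit of capacity is monotone in the capacity. Liu and Tang \cite{LT21} removed this assumption. Their proof arranges the types in a forest, describes an optimal packing of the jobs active at one instant, and approximates that packing by two further machine configurations. It treats the two settings with different algorithms. The offline algorithm calls dual coloring and has ratio $8\cdot180=1440$, and the online analysis requires a cost-sharing scheme that is monotone under the insertion of jobs. A journal version \cite{LT22} obtains the same two asymptotic bounds with an improved analysis.\footnote{Our comparisons refer to the arXiv text \cite{LT21}. We had access only to the abstract of \cite{LT22}, and make no claim about how its constants compare with ours.} C\u{a}linescu {\em et al.} \cite{CDKZ24} studied heterogeneous machines in a different model, with flexible jobs of uniform length.

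We prove both results with one algorithm and one analysis, for all machine types and all jobs. The algorithm gives each job a permanent \emph{weight}, its proportional share of the cost rate of its machine. It chooses the type that minimizes the larger of two numbers: the cost rate of that type, and the total active weight that would result. This rule keeps the active weight within a constant factor of the cost rate of an optimal schedule (Lemma \ref{lem:weight}). The weights in turn pay for all busy machines, once the job intervals are suitably extended (Lemma \ref{lem:rate}). Since weights never change, extending the intervals by a factor $\lambda$ costs just a factor $\lambda$. We can take $\lambda=3$ offline (Theorem \ref{thm:offline}) and $\lambda=\mu+1$ online (Theorem \ref{thm:online}). No forest, structure theorem or monotone cost sharing is needed, and no earlier result is used in the proofs. Our algorithm differs from those of \cite{LT21}, and we bound its total cost; their offline algorithm also obeys a bound at each single instant, which we do not claim.

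Several ingredients are borrowed. Geometrically spaced cost rates are used in \cite{RT20,LT21}. Proportional cost shares appear in the analysis of \cite{LT21}, whose algorithms also move to a larger machine when the smaller ones have become comparably expensive. Tripling the job intervals follows \cite{Flammini10}. Prolonging jobs and pairing consecutive First Fit machines follows \cite[Section 5.2]{LT21}. Considering the last job of a set, as in Lemma \ref{lem:weight}, is familiar from list scheduling \cite{Graham66}. To our knowledge, the selection rule, its weight bound and the resulting common proof are new.

\section{Problem Definition}

An instance of Busy-time Scheduling on Heterogeneous Machines (BSHM) consists of a finite set $\J$ of jobs and a finite set $\M$ of machine types. Type $z$ has capacity $g_z>0$ and cost rate $r_z>0$, and its supply is unlimited. Job $J$ has size $s(J)>0$, at most the largest capacity, and is \emph{active} during an interval $I(J)=[I(J)^-,I(J)^+)$ of length $\len(J)>0$. Two jobs \emph{overlap} if their intervals intersect. We write $\J(t)$ for the set of jobs active at time $t$, and put $\mu:=\max_J\len(J)/\min_J\len(J)$.

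A \emph{schedule} assigns each job to one machine so that the sizes of the active jobs on a machine never sum to more than its capacity. A machine is \emph{busy} when it holds an active job. The \emph{cost rate} of the schedule at time $t$ is the sum of the cost rates of the machines busy at $t$, and its \emph{cost} is the integral of this quantity over time. The minimum cost is denoted by $\OPT$.

An offline algorithm sees the whole instance. An online algorithm initially knows only $\M$. The jobs are revealed one by one at their start times, with their sizes, and each must be placed at once and irrevocably. The end time of a job becomes known only when it is reached. In keeping with the half-open intervals, jobs ending at $t$ leave before jobs starting at $t$ are revealed.

\section{Preliminaries}

\subsection{A sparse set of machine types}

We first discard types so that the remaining cost rates are geometrically spaced.

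\begin{proposition}\label{pro:sparse}
A set $Z\subseteq\M$ with the following properties can be computed from $\M$ in polynomial time:\\
(1) for each $x\in\M$, some $y\in Z$ has $g_y\ge g_x$ and $r_y\le 2r_x$;\\
(2) the cost rates of any distinct types in $Z$ sum to at most twice the largest of them.
\end{proposition}

\begin{proof}
While types remain, add to $Z$ a remaining type $y$ of largest capacity, and remove from consideration every remaining type $x$ with $r_x>r_y/2$, including $y$. Each type $x$ is removed in some step, and the type $y$ of that step satisfies (1). Each selected cost rate is at most half the previous one, which gives (2).
\end{proof}

Let $Z(J):=\{z\in Z: g_z\ge s(J)\}$. This set is nonempty by (1).

\subsection{Job weights}

The \emph{weight of job $J$ on type $z$} is
\[
w_z(J):=s(J)\cdot\frac{r_z}{g_z}.
\]
Fix an optimal schedule, which may use all types in $\M$, and let $R(t)$ be \emph{twice} its cost rate at time $t$. Thus $\int R(t)\dt=2\cdot\OPT$. The next proposition is all that we need to know about this schedule.

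\begin{proposition}\label{pro:opt}
For each time $t$, there are types $y(J)\in Z(J)$, $J\in\J(t)$, whose weights $u(J):=w_{y(J)}(J)$ and cost rates satisfy
\[
\sum_{J\in\J(t)}u(J)\le R(t)
\qquad\text{and}\qquad
r_{y(J)}\le R(t)\quad\text{for each }J\in\J(t).
\]
\end{proposition}

\begin{proof}
Let $x(J)$ be the type of the machine holding $J\in\J(t)$ in the optimal schedule. That machine is busy at $t$, so $r_{x(J)}\le R(t)/2$. The active jobs on a type-$x$ machine have total size at most $g_x$, so their weights on type $x$ sum to at most $r_x$. Summing over the busy machines gives $\sum_{J\in\J(t)}w_{x(J)}(J)\le R(t)/2$. Now replace $x(J)$ by the type $y(J)$ given by Proposition \ref{pro:sparse}(1). The capacity does not decrease, and the cost rate and the weight at most double.
\end{proof}

\section{The Generic Algorithm}

\subsection{The algorithm: $ALG$}

Algorithm \ref{alg} processes the jobs in a given order $\prec$. For each job $J$, it finds the peak weight $P(J)$ of the earlier jobs during $I(J)$ (line 2). It then chooses a type $z(J)$, breaking ties in any fixed way (line 3), and fixes the weight $w(J)$ for good (line 4). Finally, it applies First Fit within the chosen type (line 5). The machines of each type are numbered $1,2,\ldots$ in advance. Job $J$ \emph{fits} on a type-$z$ machine if, at every time in $I(J)$, the active jobs already placed there have total size at most $g_z-s(J)$. Since $J$ fits on an unused machine of type $z(J)$, the algorithm always produces a schedule.

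\begin{algorithm}[h]
\KwIn{The jobs $\J$ in an order $\prec$.}
\KwOut{A schedule for $\J$.}
\For{each job $J$ in the order $\prec$}{
$P(J)\gets\max_{\tau\in I(J)}\ \sum_{J'\in\J(\tau),\,J'\prec J}w(J')$\;
$z(J)\gets$ a type $z\in Z(J)$ minimizing $\max\{\,r_z,\ P(J)+w_z(J)\,\}$\;
$w(J)\gets w_{z(J)}(J)$\;
place $J$ on the lowest-numbered type-$z(J)$ machine on which it fits\;
}
\caption{$ALG$}
\label{alg}
\end{algorithm}

Fix a time $t$, and take $y(J)$ and $u(J)$ from Proposition \ref{pro:opt}. The type $y(J)$ is a candidate in line 3 and has cost rate at most $R(t)$. Hence
\begin{equation}\label{eq:key}
\max\{\,r_{z(J)},\ P(J)+w(J)\,\}\ \le\ \max\{\,R(t),\ P(J)+u(J)\,\}
\qquad\text{for each }J\in\J(t).
\end{equation}
The two terms on the left will give our two lemmas.

\subsection{An $O(1)$ bound on the active weight}

Let $W(t):=\sum_{J\in\J(t)}w(J)$. The following bound holds for every order $\prec$.

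\begin{lemma}\label{lem:weight}
At each time $t$, we have $W(t)\le 2R(t)$.
\end{lemma}

\begin{proof}
Call a job $J\in\J(t)$ \emph{heavy} if $w(J)>u(J)$. The other jobs in $\J(t)$ have total weight at most $R(t)$ by Proposition \ref{pro:opt}. If heavy jobs exist, let $J$ be the last one in the order $\prec$. Since $P(J)+w(J)>P(J)+u(J)$, inequality (\ref{eq:key}) forces $P(J)+w(J)\le R(t)$. The remaining heavy jobs precede $J$ and are active at $t\in I(J)$, so their total weight is at most $P(J)$. Thus the heavy jobs also have total weight at most $R(t)$.
\end{proof}

\subsection{A sufficient condition}

To pass from weights to machines, we need one property of the order.

\begin{definition}\label{def:ext}
A \emph{$\lambda$-extension} for $\prec$ assigns to each job $J$ an interval $E(J)$ of length at most $\lambda\cdot\len(J)$, such that $I(J)\subseteq E(J')$ whenever $J'$ precedes and overlaps $J$.
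\end{definition}

Given a $\lambda$-extension, let $\mathcal{E}(t):=\{J\in\J: t\in E(J)\}$ and $W^E(t):=\sum_{J\in\mathcal{E}(t)}w(J)$. By definition,
\begin{equation}\label{eq:ext}
\text{every job that precedes and overlaps a job of }\J(t)\text{ belongs to }\mathcal{E}(t).
\end{equation}

\begin{lemma}\label{lem:rate}
At each time $t$, the cost rate of $ALG$ is at most $2R(t)+W(t)+3W^E(t)$.
\end{lemma}

\begin{proof}
On each machine $M$ busy at $t$, pick a job $J_M$ active at $t$. Call $M$ \emph{leading} if it has the lowest number among the machines of its type that are busy at $t$.

Step 1: the leading machines. Let $M$ be leading and of type $z$. The jobs counted in $P(J_M)$ precede and overlap $J_M$, so $P(J_M)\le W^E(t)$ by (\ref{eq:ext}). Also $u(J_M)\le R(t)$ by Proposition \ref{pro:opt}. Therefore (\ref{eq:key}) gives
\[
r_z\le R(t)+P(J_M)\le R(t)+W^E(t).
\]
The leading machines have distinct types in $Z$. By Proposition \ref{pro:sparse}(2), their cost rates sum to at most $2R(t)+2W^E(t)$.

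Step 2: the other busy machines. Let $M$ be such a machine, of type $z$. Among the type-$z$ machines busy at $t$, let $M'$ be the one just before $M$ in the numbering. Job $J_M$ did not fit on $M'$. Hence the jobs on $M'$ that precede and overlap $J_M$ have total size greater than $g_z-s(J_M)$, and they lie in $\mathcal{E}(t)$ by (\ref{eq:ext}). Multiplying by $r_z/g_z$, we obtain
\[
r_z<w(J_M)+\sum_{J'\in\mathcal{E}(t),\ J'\text{ on }M'}w(J').
\]
Different machines $M$ give different jobs $J_M$ and different machines $M'$. So the cost rates of the non-leading busy machines sum to at most $W(t)+W^E(t)$.

Adding the two steps proves the lemma.
\end{proof}

\begin{theorem}\label{thm:generic}
If the order $\prec$ has a $\lambda$-extension, then the cost of $ALG$ is at most $(12\lambda+8)\cdot\OPT$.
\end{theorem}

\begin{proof}
We have $\int W^E(t)\dt\le\sum_{J\in\J}w(J)\cdot\lambda\len(J)=\lambda\int W(t)\dt$. The cost of $ALG$ therefore satisfies
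\begin{align*}
ALG(\J)&\le 2\int R(t)\dt+(1+3\lambda)\int W(t)\dt &&\text{(by Lemma \ref{lem:rate})}\\
&\le(6\lambda+4)\int R(t)\dt &&\text{(by Lemma \ref{lem:weight})}\\
&=(12\lambda+8)\cdot\OPT. &&\qedhere
\end{align*}
\end{proof}

\begin{remark}
The ratios in \cite{LT21} are proved against the lower bound $\int\OPT_1(t)\dt\le\OPT$. Here $\OPT_1(t)$ is the least total cost rate of machines holding $\J(t)$ when a job may be split among machines that are each large enough for the whole job. Our ratios also hold against this bound. Indeed, the proof of Proposition \ref{pro:opt} works for $R(t)=2\cdot\OPT_1(t)$ if we let $x(J)$ be a type of least $r_x/g_x$ among those holding a piece of $J$. Both lemmas use that proposition at a single instant only.
\end{remark}

\section{The Offline Setting}

Let $ALG_{\mathit{offline}}$ be $ALG$ with the jobs sorted by non-increasing length.

\begin{theorem}\label{thm:offline}
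$ALG_{\mathit{offline}}$ is a polynomial-time $44$-approximation algorithm for BSHM.
\end{theorem}

\begin{proof}
The sums examined in lines 2 and 5 increase only at start times of jobs. It suffices to evaluate them at the start times in $I(J)$, so the running time is polynomial.

Put $E(J):=[\,I(J)^--\len(J),\ I(J)^++\len(J)\,)$. If $J'$ precedes and overlaps $J$, then every point of $I(J)$ lies within distance $\len(J)\le\len(J')$ of a point of $I(J')$, so $I(J)\subseteq E(J')$. This is a $3$-extension, and Theorem \ref{thm:generic} gives the ratio $12\cdot3+8=44$.
\end{proof}

\section{The Online Setting}

Let $ALG_{\mathit{online}}$ be $ALG$ with the jobs in the order in which they are revealed.

\begin{theorem}\label{thm:online}
$ALG_{\mathit{online}}$ is a deterministic $(12\mu+20)$-competitive online algorithm for BSHM. It does not need to know $\mu$.
\end{theorem}

\begin{proof}
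A job preceding $J$ starts no later than $J$. If it is active at some time in $I(J)$, it is therefore active at $I(J)^-$. Hence the maximum in line 2 is attained at $I(J)^-$, and the test in line 5 need only be made at $I(J)^-$. Both lines can thus be executed when $J$ is revealed, with no knowledge of future end times or of $\mu$.

Put $E(J):=[\,I(J)^-,\ I(J)^++\mu\len(J)\,)$. If $J'$ precedes and overlaps $J$, then $I(J')^-\le I(J)^-<I(J')^+$ and $\len(J)\le\mu\len(J')$, so $I(J)\subseteq E(J')$. This is a $(\mu+1)$-extension, and Theorem \ref{thm:generic} gives the ratio $12(\mu+1)+8=12\mu+20$.
\end{proof}

\begin{remark}
Linear dependence on $\mu$ is necessary. We recall the known argument \cite{LTC14,LTC16,KL15}. Take one type with capacity and cost rate $1$, and reveal $n^2$ jobs of size $1/n$ at time $0$, where $n\ge2$. A deterministic algorithm uses at least $n$ machines. Choose one job on each of $n$ of them to end at time $\mu$, and end all other jobs at time $1$. The algorithm pays at least $n\mu$, whereas placing the $n$ long jobs together shows that $\OPT\le\mu+n-1$. The quotient $n\mu/(\mu+n-1)$ tends to $\mu$ as $n$ grows. So the ratios of Theorems \ref{thm:offline} and \ref{thm:online} are both optimal up to constant factors.
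\end{remark}

\end{document}
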